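\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\Wh}{\operatorname{Wh}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\step}[2]{\medskip\noindent\textsc{Step #1.} \emph{#2}\smallskip}

\begin{document}
\title[Completions in dimensions four and five]{Completions of manifolds with boundary in dimensions four and five}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{manifold, end, inward tame, completion, good group, Poincar\'e pair, $\mathcal Z$-compactification}

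\begin{abstract}
The Manifold Completion Theorem of Gu and Guilbault characterizes the manifolds of dimension $m\geq6$ that arise by deleting a closed subset from the boundary of a compact manifold. We take up the two missing dimensions. We prove the theorem for every topological $5$-manifold whose fundamental group at infinity is good, with no restriction on its peripheral groups. We also prove it for every orientable $4$-manifold whose fundamental group at infinity is torsion-free and elementary amenable. Noncompact boundaries, infinitely many ends and non-stable fundamental groups are allowed. In particular, for manifolds that are simply connected at infinity the theorem holds in all dimensions. Finally, from a recently announced unsolvable surgery problem we derive counterexamples, with free fundamental group at infinity, in both dimensions.
\end{abstract}
\maketitle

\section{Introduction}

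The subject of this paper is the problem of supplying a manifold with its missing boundary. A manifold $M^m$ is \emph{completable} if it is homeomorphic to $\widehat M\setminus C$, with $\widehat M$ a compact manifold and $C$ closed in $\partial\widehat M$. For $m\geq 6$, Siebenmann \cite{Sie65} decided when this happens if $\partial M$ is compact, and O'Brien \cite{Obr83} if $M$ and $\partial M$ are $1$-ended. Gu and Guilbault \cite{GuGu20} settled the general case. Their Manifold Completion Theorem says that, for $m\geq6$, completability is equivalent to the following four conditions:
\begin{enumerate}[(a)]
\item $M$ is inward tame,
\item $M$ is peripherally $\pi_1$-stable at infinity,
\item $\sigma_\infty(M)=0$ in $\varprojlim\widetilde K_0(\pi_1N)$,
\item $\tau_\infty(M)=0$ in $\varprojlim^1\Wh(\pi_1N)$.
\end{enumerate}
Here $N$ runs over the clean neighborhoods of infinity. The conditions are necessary in every dimension, and they are also sufficient for $m\leq3$ \cite[\S\S2, 9]{GuGu20}. We study sufficiency for $m=4$ and $m=5$, in the topological category.

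\subsection{The Completion Theorem in dimensions 4 and 5}

Good groups are those of Freedman's disc embedding theory \cite{FrQu90,PRT}. The class is closed under subgroups and quotients, and contains the elementary amenable groups and the groups of subexponential growth. Call a map \emph{good} if, at each base point, its image on $\pi_1$ is a good group. Call $M$ \emph{good at infinity} if each neighborhood of infinity $N$ contains another, $N'$, with $N'\hookrightarrow N$ good. The term \emph{elementary amenable} is applied to maps and to $M$ in the same way. Call $M$ \emph{torsion-free at infinity} if $N'$ can be chosen so that $N'\hookrightarrow N$ kills all elements of finite order in $\pi_1$, and \emph{simply connected at infinity} if it can be chosen to kill all elements. None of these terms restricts the number of ends.

\begin{theorem}[Completion Theorem in dimension 5]\label{five}
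A $5$-manifold that is good at infinity is completable if and only if it satisfies (a)--(d).
\end{theorem}

\begin{theorem}[Completion Theorem in dimension 4]\label{four}
Let $M^4$ be orientable outside a compact set, and be elementary amenable and torsion-free at infinity. Then $M^4$ is completable if and only if it satisfies (a) and (b).
\end{theorem}

Combining these with \cite{GuGu20} gives a statement with no excluded dimension.

\begin{corollary}
A manifold of any dimension that is simply connected at infinity is completable if and only if it satisfies (a) and (b).
\end{corollary}

\begin{remark}
We compare these results with earlier work.
\begin{enumerate}
\item Following Quinn \cite{Qui82} and \cite[\S11.9]{FrQu90}, Gu and Guilbault note that their proof works for $m=5$ if there are arbitrarily small $N$ whose \emph{peripheral groups}, the stable groups at the ends of $N\setminus\partial M$, are good. That assumption implies ours. For $M=\widehat M\setminus C$ it concerns the full fundamental groups of neighborhoods of $C$ in $\partial\widehat M$. Ours depends only on the shape of $C$. It holds, for instance, whenever the components of $C$ are cell-like, however they are embedded.
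\item For $m=4$, only counterexamples \cite{Wei87,KwSc88} are recorded in \cite{GuGu20}. Those of \cite{KwSc88} have finite fundamental group at infinity, so torsion must be excluded in Theorem \ref{four}. The positive results known to us \cite{Fre82,FrQu90,Gui92} treat an isolated end with stable good fundamental group. In Theorem \ref{four} the peripheral groups need not be good, and they are not assumed to be $3$-manifold groups.
\item One idea underlies both proofs. A handle problem posed in a frontier $F_{i+1}$ need not be solved there. Adding a piece of $\partial M$ enlarges $F_{i+1}$ to a manifold with the fundamental group of the previous frontier $F_i$, and the Whitney trick is available in the enlargement as soon as the \emph{image} of $\pi_1F_{i+1}$ is good. The cost is a shift of indices.
\end{enumerate}
\end{remark}

\subsection{Counterexamples for free groups}

It is natural to ask whether the hypotheses of goodness and amenability can be deleted. The next theorem answers no. It takes as input an unsolvable surgery problem from the recent preprint \cite{Ope26}, stated as Theorem \ref{chamber} below. None of our other results depends on that preprint.

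\begin{theorem}\label{counter}
Granting Theorem \ref{chamber}, there are a two-ended $5$-manifold and a one-ended open $4$-manifold that satisfy (a)--(d) and are not completable. Both are orientable, and the fundamental group at each end is stable and free.
\end{theorem}

\subsection{Stable $\mathcal Z$-compactification in dimension 4}

The second main theorem of \cite{GuGu20}, stated there for $m\geq5$, extends as follows.

\begin{corollary}
If $M^4$ is good at infinity, the following are equivalent: $M^4$ satisfies (a), (c) and (d); $M^4\times[0,1]$ is completable; $M^4\times[0,1]$ is $\mathcal Z$-compactifiable.
\end{corollary}

Indeed, the first statement implies (a)--(d) for $M^4\times[0,1]$ by \cite[\S11]{GuGu20}, so Theorem \ref{five} gives the second. The other implications hold in all dimensions. We have not been able to decide whether this corollary needs goodness, and we do not determine the exact class of groups for which Theorems \ref{five} and \ref{four} hold.

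\subsection{Outline of the paper}

Terminology is fixed in \S\ref{s:notation}. In \S\ref{s:nbhd} we describe the enlargement of neighborhoods, and in \S\ref{s:whitney} the Whitney trick that goes with it. Theorem \ref{five} is proved in \S\ref{s:five}. After two rigidity lemmas in \S\ref{s:rigid}, Theorem \ref{four} is proved in \S\ref{s:four}. The counterexamples occupy \S\ref{s:counter}. The proof of a proposition on $3$-dimensional Poincar\'e pairs is deferred to \S\ref{s:PD}.

\section{Notation and terminology}\label{s:notation}

Manifolds are topological and submanifolds are locally flat. We use transversality, normal bundles and handle decompositions of $5$-manifolds as provided by \cite[Ch.~9]{FrQu90}, and we use geometrization of $3$-manifolds. The manifold $M$ is connected. Other spaces may be disconnected, and statements about their fundamental groups and group rings apply to each component.

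As in \cite{GuGu20}, a neighborhood of infinity $N$ is \emph{clean} if it is a closed codimension $0$ submanifold whose frontier $\Fr N$ is a properly embedded bicollared submanifold. All our neighborhoods are clean. We write $\partial_MN=N\cap\partial M$ and $N^\circ=N\setminus\partial M$. If $\{N_k\}$ is cofinal, the ends of $N^\circ$ and their fundamental groups are computed by the tower $\{\partial_MN\cup N_k\}_k$ \cite[\S4]{GuGu20}. Call $N$ \emph{stable} if each component of $N^\circ$ has one end, with stable fundamental group.

Condition (a) says that every $N$ is finitely dominated, and (c) then says that its Wall obstruction vanishes. Condition (b) says that there are arbitrarily small stable $N$ whose components have connected frontiers. Condition (d) is recalled in \S\ref{s:five}.

A cobordism $W$ with base $F$ always comes with a \emph{side} $\partial F\times I$, and product structures are required to extend the one on the side. If $F$ is a codimension $0$ submanifold of $F^+$, the \emph{extension} of $W$ is
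\[W^+=W\cup\bigl(\overline{F^+\setminus F}\times I\bigr).\]
In a $4$-manifold, $\lambda$, $\mu$ and $\widetilde\mu$ denote the equivariant intersection, self-intersection and reduced self-intersection numbers.

\section{Neighborhoods of infinity and their extensions}\label{s:nbhd}

\begin{definition}
A stable neighborhood $N$ is a \emph{$1$-neighborhood} if each component $N^j$ has connected frontier and the maps
\[\pi_1(\Fr N^j)\to\pi_1(N^j)\leftarrow\pi_1^\infty\bigl((N^j)^\circ\bigr)\]
are isomorphisms. It is an \emph{$h$-neighborhood} if, in addition, $\Fr N\hookrightarrow N$ is a homotopy equivalence. A \emph{trimming} of $N$ is a neighborhood $N'\subseteq N$ with $\overline{N\setminus N'}$ disjoint from $\partial M$.
\end{definition}

Let $N'\subseteq\Int N$ and put $P=\overline{\partial_MN\setminus\partial_MN'}$. Then $W=\overline{N\setminus N'}$ is a cobordism from $\Fr N$ to $P\cup\Fr N'$; a boundary collar of $\Fr N$ serves as its side. The \emph{extension of $N'$ in $N$} is
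\[N'^+=N'\cup(P\times I),\]
where $P\times I$ is a thin collar of $P$ in $W$. It is a trimming of $N$, and its frontier is homeomorphic to $P\cup\Fr N'$. A cobordism in $N'$ based on $\Fr N'$ has its extension sitting in $N'^+$.

\begin{lemma}\label{pi1}
Let $N$ be stable and let $N'\subseteq\Int N$ be a $1$-neighborhood.
\begin{enumerate}
\item $N'^+$ is a $1$-neighborhood, and it is an $h$-neighborhood if $N'$ is.
\item If $N$ is a $1$-neighborhood, the inclusions of $\Fr N$ and $P\cup\Fr N'$ in $W$, and of $W$ in $N$, are bijective on $\pi_0$ and $\pi_1$. In particular, $\Fr N'\hookrightarrow P\cup\Fr N'$ is good if $N'\hookrightarrow N$ is.
\item If $N$ and $N'$ are $h$-neighborhoods, then $W$ is an $h$-cobordism and $P\cup N'\hookrightarrow N$ is a homotopy equivalence.
\end{enumerate}
\end{lemma}

\begin{proof}
The map from the tower $\{\partial_MN'\cup N_k\}_k$ to $N'$ is a pro-equivalence of fundamental groupoids. By van Kampen's theorem this remains true after $P$ is glued to every term, which gives the map from $\{\partial_MN\cup N_k\}_k$ to $P\cup N'$. Likewise $P\cup\Fr N'\to P\cup N'$ is an equivalence of groupoids, and a homotopy equivalence if $\Fr N'\to N'$ is. This proves (1).

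In (2), the same tower maps by a pro-equivalence to $N$, so $P\cup N'\to N$ is an equivalence of groupoids. So is $W\to W\cup N'=N$, and (2) follows. In (3), $N$ deformation retracts to $W$, so $\Fr N\to W$ is a homotopy equivalence. Duality and (2) give the same for the other end of $W$.
\end{proof}

Given a cofinal sequence with $N_{i+1}\subseteq\Int N_i$, we write
\[P_i=\overline{\partial_MN_i\setminus\partial_MN_{i+1}},\qquad W_i=\overline{N_i\setminus N_{i+1}},\]
and we let $N_i^+$ and $W_i^+$ be the extensions over $P_{i-1}$.

\begin{lemma}\label{criterion}
Suppose that every $W_i^+$ is a product. Then $M$ is completable. Moreover, for any $N$ and all large $i$, the extension $N'$ of $N_i$ in $N$ satisfies $N'^\circ\approx\Fr N'\times[0,\infty)$, respecting the sides.
\end{lemma}

\begin{proof}
Use successively thinner collars, so that $N_{i+1}^+\subseteq\Int N_i^+$. The region between these two neighborhoods is $W_i^+$ with a collar on part of its top removed. It is therefore a product on $\Fr N_i^+$, and \cite[Lemma 8.1]{GuGu20} shows that $M$ is completable. If instead all the $N_i$ are extended in $N$, the regions between them are further extensions of the $W_i^+$. They stack up to the required open collar.
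\end{proof}

\section{The Whitney trick and the $s$-cobordism theorem after extension}\label{s:whitney}

We need the Disc Embedding Theorem in the following form.

\begin{theorem}[Freedman--Quinn, Powell--Ray--Teichner]\label{DET}
Let $X\subseteq X^+$ be a good inclusion of $4$-manifolds. Let $f_1,\dots,f_r$ be immersed discs in $X$ with disjoint embedded boundaries in $\partial X\cap\partial X^+$. Suppose that there are spheres $g_i$ in $X$ with
\[\lambda(f_i,g_j)=\delta_{ij},\qquad\lambda(g_i,g_j)=0=\widetilde\mu(g_i),\]
computed in $X$. Then the framed circles $\partial f_i$ bound disjoint embedded discs in $X^+$, and these have geometrically dual spheres homotopic to the $g_i$.
\end{theorem}

\begin{proof}
For $X=X^+$ this is \cite[Theorem A]{PRT}, and the same proof applies. It has three parts \cite[\S1.2]{PRT}. The first makes the $g_i$ geometrically dual to the $f_i$ and pairs the double points of the $f_i$ by capped gropes with dual capped tori. It needs no hypothesis on $\pi_1$, and we carry it out in $X$. The second replaces these gropes, within their own neighborhoods, by capped gropes with null-homotopic double point loops. By the definition of a good group, such loops can be put in the kernel of any prescribed homomorphism to a good group. We use the homomorphism to the image of $\pi_1X$ in $\pi_1X^+$. The third part builds towers and discs from the null-homotopies. It again needs no hypothesis on $\pi_1$, and we carry it out in $X^+$.
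\end{proof}

That goodness enters only in the second part is also exploited in \cite{Ope26}.

Let $A=\{A_a\}$ and $B=\{B_b\}$ be finite, mutually transverse families of spheres in the interior of a $4$-manifold $L$. Each family is disjointly embedded and framed. \emph{Joint duals} are immersed spheres $A_a^*$ and $B_b^*$, each meeting $A\cup B$ transversely in exactly one point, lying on $A_a$ or $B_b$ respectively, such that $w_2(A_a^*)=0$. The next lemma is Casson's finger move argument; compare \cite[\S7.1]{FrQu90}.

\begin{lemma}\label{finger}
Suppose that $A$ and $B$ separately have geometric duals, and that there are classes $x_a\in\pi_2L$ with $\lambda(x_a,A_c)=\delta_{ac}$, $\lambda(x_a,B_b)=0$ and $w_2(x_a)=0$. Then joint duals exist after an isotopy of $B$.
\end{lemma}

\begin{proof}
Let $A_a'$ be the duals of $A$. The class $x_a-A_a'$ has zero intersection numbers with $A$, so tubing into the $A_c'$ represents it in $L\setminus A$. Hence $x_a$ is represented by a geometric dual $A_a^*$ of $A$. Pair its intersections with $B$ by immersed Whitney discs. Clear their interiors of $B$ by tubing into the duals of $B$, and correct their framings by twisting along $A_a^*$. Clear their interiors of $A$ by pushing $A$ across the boundary arcs on $B$. Up to ambient isotopy, these finger moves are an isotopy of $B$. Whitney moves now make the $A_a^*$ disjoint from $B$. Finally, tube the duals of $B$ into the $A_a^*$ to make them miss $A$.
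\end{proof}

\begin{lemma}\label{whitney}
Let $L\subseteq L^+$ be good, and let $A$ and $B$ have joint duals in $L$. Let $\Omega$ be a set of pairs $(a,b)$ with $\lambda(A_a,B_b)\in\{0,1\}$. Then Whitney moves of $B$ in $L^+$ arrange that $|A_a\cap B_b|=\lambda(A_a,B_b)$ for $(a,b)\in\Omega$. Other intersections are unchanged, and joint duals still exist.
\end{lemma}

\begin{proof}
Let $X\subseteq X^+$ be the exteriors of $A\cup B$ in $L$ and $L^+$. The joint duals show that they have the fundamental groups of $L$ and $L^+$. Pair the excess intersections by disjoint Whitney circles bounding immersed discs in $X$. Correct the framings by twisting along $A$ and tubing into framed copies of the $A_a^*$.

For each disc, take the Clifford torus at one of its two corners. These tori are disjoint, embedded, framed and geometrically dual to the discs. Their fundamental groups are generated by meridians, so they lift to the universal cover of $X$, where they are homologous to spheres $g_i$. The invariants $\lambda$, $\widetilde\mu$ and $w_2$ depend only on bordism classes in that cover. Hence the $g_i$ satisfy the hypotheses of Theorem \ref{DET} and have $w_2=0$. We obtain embedded Whitney discs in $X^+$ with geometric duals. Tube the joint duals into these so that they miss the discs, and perform the Whitney moves.
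\end{proof}

Let $W$ be a compact $5$-dimensional cobordism whose two ends include by bijections on $\pi_0$ and $\pi_1$. Handle trading gives $W$ a decomposition with only $2$- and $3$-handles. In the middle level $L$ we always let $A$ be the belt spheres of the $2$-handles and $B$ the attaching spheres of the $3$-handles. The complements $L\setminus A$ and $L\setminus B$ have the fundamental groups of the two ends, so each family has geometric duals.

\begin{proposition}\label{scob}
If $W$ is a compact $5$-dimensional $s$-cobordism with base $F$, and $F\subseteq F^+$ is good, then $W^+$ is a product.
\end{proposition}

\begin{proof}
After adding cancelling pairs and sliding handles, $\lambda(A_a,B_b)=\delta_{ab}$. Apply Lemma \ref{finger} with $x_a=[B_a]$, then Lemma \ref{whitney} in the middle level of $W^+$, and cancel the handles.
\end{proof}

\section{Proof of the Completion Theorem in dimension 5}\label{s:five}

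In this section $M^5$ is good at infinity and satisfies (a)--(c). The trading of $1$- and $2$-handles in \cite[Chs.~III and X]{Sie65} is valid in dimension $5$. It shows that every stable neighborhood has a trimming that is a $1$-neighborhood.

For $h$-neighborhoods $N'\subseteq N$, let $\tau(N,N')\in\Wh(\pi_1N)$ be the torsion of $\Fr N\hookrightarrow\Fr N\cup\overline{N\setminus N'}$. Writing $\iota$ for maps induced by inclusion, we have
\[\tau(N,N'')=\tau(N,N')+\iota\tau(N',N'').\]

\begin{proposition}\label{hnbhd}
Let $N\subseteq\Int N_0$ be a good inclusion of $1$-neighborhoods, and let $N^+$ be the extension of $N$ in $N_0$. Then some trimming $N'$ of $N^+$ is an $h$-neighborhood. If $N$ is already an $h$-neighborhood and $g\in\Wh(\pi_1N)$, we can arrange that $\tau(N^+,N')=\iota g$.
\end{proposition}

\begin{proof}
Put $F=\Fr N$ and $\Lambda=\Z[\pi_1N]$. By Lemma \ref{pi1}(2), $N$ is an increasing union of compact cobordisms on $F$, with compatible decompositions into $2$- and $3$-handles. Let $\partial:C_3\to C_2$ be the resulting $\Lambda$-chain complex of $(N,F)$.

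\step1{We may assume that $\partial$ is onto and that $H=\ker\partial$ is free of finite rank.}

Since $N$ is finitely dominated, $H_2(N,F;\Lambda)$ is finitely generated. Trim off all the $2$-handles of a compact cobordism that carries generators. They are attached along null-homotopic circles, so we still have a $1$-neighborhood, and now $\partial$ is onto. Thus $H$ is a summand of $C_3$. It is finitely generated and represents the Wall obstruction of $N$ up to sign, so it is stably free by (c). Introducing a cancelling pair and trimming off its $2$-handle adds a summand $\Lambda$ to $H$. We repeat this until $H$ is free.

Fix a basis $e_1,\dots,e_r$ of $H$, and one of the compact cobordisms $W$ with $H\subseteq C_3(W)$. The complement of $H$ in $C_3(W)$ is stably free. After adding cancelling pairs, we can therefore extend the $e_b$ to a basis that differs from the handle basis by elementary matrices. Slide handles so that the first $r$ of the $3$-handles represent the $e_b$. Let $B'$ consist of their attaching spheres in the middle level $L$ of $W$. All intersection numbers between $A$ and $B'$ vanish.

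\step2{The families $A$ and $B'$ satisfy the hypotheses of Lemma \ref{finger}.}

Since $\partial$ is onto, each $2$-handle of $W$ is the boundary of a $3$-chain in a larger compact cobordism. The middle level $L'$ of that cobordism is obtained from $L$ by surgery on null-homotopic circles missing $A\cup B$. So in $L'$ there is a combination $x_a$ of attaching spheres that has intersection number $1$ with $A_a$ and $0$ with every other belt sphere. Attaching spheres are disjoint and framed, so $x_a$ is orthogonal to $B'$ and $w_2(x_a)=0$. Tubing into duals of the new belt spheres represents $x_a$ in their complement, and hence in $L$.

\step3{Removal of the $3$-handles.}

By Lemmas \ref{finger} and \ref{whitney}, in the middle level of $W^+$ we can make $B'$ disjoint from $A$, with joint duals. Then $B'$ and its duals descend to $F^+=\Fr N^+$. Attach these $r$ handles first and trim them off, leaving $N'$.

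Because of the duals, $\Fr N'\to N^+$ is bijective on $\pi_0$ and $\pi_1$. Since $N'$ is built on its frontier with $2$- and $3$-handles, it is a $1$-neighborhood. The chain complex of $(N^+,F^+)$ is induced from the split complex $C_*$. Its homology is thus free on the $e_b$, and these classes have been killed. So $\Fr N'\to N'$ is a homotopy equivalence.

For the last assertion, begin with $H=0$ and perform the stabilization of Step 1 a total of $r$ times. Then $H$ is identified with the free module on the $r$ trimmed $2$-handles. The region between $F^+$ and $\Fr N'$ consists of these and of the $3$-handles $e_b$. Its boundary matrix expresses the basis $\{e_b\}$, which we were free to choose.
\end{proof}

By Lemma \ref{pi1}(1), it follows that every stable neighborhood has a trimming that is an $h$-neighborhood.

\begin{proof}[Proof of Theorem \ref{five}]
Assume (d) as well. Choose a cofinal sequence $\{N_i\}$ of $h$-neighborhoods with good inclusions. Condition (d) provides $g_i\in\Wh(\pi_1N_i)$ with
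\[\tau(N_i,N_{i+1})=g_i-\iota g_{i+1}.\]
Use Proposition \ref{hnbhd} to choose $N_i'\subseteq N_{i+1}^+$ with $\tau(N_{i+1}^+,N_i')=\iota g_{i+1}$. Since $\tau(N_i,N_{i+1}^+)=\tau(N_i,N_{i+1})$, we have $\tau(N_i,N_i')=g_i$. If $N_k'\subseteq\Int N_i'$, then also
\[\tau(N_i,N_k')=(g_i-\iota g_k)+\iota g_k=g_i.\]
As $N_i'\to N_i$ is a $\pi_1$-isomorphism, $\tau(N_i',N_k')=0$. A subsequence of $\{N_i'\}$ therefore has good inclusions and cuts $M$ into $s$-cobordisms. Their extensions are products by Proposition \ref{scob}, and Lemma \ref{criterion} applies.
\end{proof}

\section{Rigidity of 3-manifolds and of their products}\label{s:rigid}

Here $F$ is a compact connected orientable $3$-manifold whose fundamental group $\pi$ is torsion-free. It is a connected sum of copies of $S^1\times S^2$ and of aspherical manifolds $Y_j$, among which we allow $B^3$. The groups $\pi$ and $\pi\times\Z$ satisfy the Farrell--Jones conjectures \cite{BFL14}. In particular, $\Wh$ and $\widetilde K_0$ vanish for both.

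The next two lemmas are variants of known results; see \cite{HeLa74,KrLu09} for the first and \cite{CoHa90,Kha12} for the second. We give proofs because we need them relative to the boundary.

\begin{lemma}\label{rigid3}
Suppose that $F$ is prime or has nonempty boundary. A homotopy equivalence $h:F'\to F$ of compact orientable $3$-manifolds that restricts to a homeomorphism of boundaries is homotopic rel boundary to a homeomorphism.
\end{lemma}

\begin{proof}
This is classical for $S^3$ and $S^1\times S^2$. For aspherical $F$ see \cite{Wal68} and \cite[Theorem 0.7]{KrLu09}. So let $\partial F\neq\varnothing$ and let $F$ be reducible. Let $c:F\to K$ be the collapse onto the aspherical space formed by joining the $Y_j$ by arcs to the vertex of a bouquet of circles.

Apply to $ch$ Stallings's proof of Kneser's conjecture \cite[Ch.~7]{Hem76}, which takes place in the interior of $F'$. It makes the preimage of the midpoint of each arc and circle a single sphere. The piece over the vertex is simply connected, hence a punctured $S^3$. Each other piece, once capped, maps to its $Y_j$ with degree one and isomorphically on $\pi_1$. This map is a homotopy equivalence, so it is homotopic rel boundary and cap point to a homeomorphism. Assembling the pieces gives a homeomorphism $g:F'\to F$ that agrees with $h$ on the boundary and has $cg\simeq ch$ rel boundary.

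By Mayer--Vietoris, the $\Z\pi$-module $\pi_2F$ is generated by the decomposing spheres, with one relation given by the central punctured $S^3$. A separating sphere occurs in that relation with coefficient $1$, so $\pi_2F$ is free. Hence
\[H^2(F,\partial F;\pi_2F)\cong H_1(F;\pi_2F)=0,\]
and $hg^{-1}$ is homotopic rel boundary to the identity modified on a ball by an element of $\pi_3F$.

The universal cover of $F$ is homotopy equivalent to a wedge of $2$-spheres. So $\pi_3F$ is generated over $\Z\pi$ by classes $\alpha\circ\eta$ and $[\alpha,\beta]$, where $\alpha$ is an embedded sphere and $\eta$ is the Hopf map. Make each modification in a collar of $\alpha$, where it is a loop in $\operatorname{Map}(S^2,F)$. The loop given by $[\alpha,\beta]$ is null-homotopic, by the exact sequence of the evaluation fibration. The loop given by $\alpha\circ\eta$ is a full rotation of $S^2$, which defines a homeomorphism.
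\end{proof}

\begin{lemma}\label{rigid4}
Let $X$ be $F\times I$ or $F\times S^1$, and put $\Gamma=\pi_1X$. Let $f:E\to X$ be a homotopy equivalence of compact $4$-manifolds that is a homeomorphism on boundaries. Then $E$ is $s$-cobordant to $X$, rel boundary and over $B\Gamma$.
\end{lemma}

\begin{proof}
The map $f$ has an invariant in Ranicki's structure group $\mathbb S_5(X)$ \cite{Ran92}. This is the relative term of the assembly map for the $1$-connective spectrum $\mathbf L\langle1\rangle$. Periodic assembly for $\Gamma$ is an isomorphism and $\operatorname{cd}\Gamma\leq4$, so $\mathbb S_5(B\Gamma)=0$. Since $(B\Gamma,X)$ is $2$-connected, $\mathbb S_5(X)$ is a quotient of
\[H_5(B\Gamma,X;\mathbf L\langle1\rangle)=H_3(B\Gamma,X;\Z/2)=\pi_2X\otimes_{\Z\Gamma}\Z/2.\]
By naturality it is generated by the images of $\mathbb S_5(S^2\times D^2)=\Z/2$, for disjoint copies of $S^2\times D^2$ around the decomposing spheres of $F$. The nonzero element of $\mathbb S_5(S^2\times D^2)$ is represented by a self-equivalence fixing the boundary, namely the pinch map using $\eta^2$ \cite{CoHa90}.

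Thus $f$ has the same invariant as a self-equivalence of $X$ supported in some of these copies. The two maps are then normally cobordant rel boundary with zero surgery obstruction. Surgery on this $5$-dimensional normal cobordism produces the $s$-cobordism.
\end{proof}

\section{Proof of the Completion Theorem in dimension 4}\label{s:four}

Two propositions are needed. The first identifies the $3$-manifolds that ought to serve as frontiers, and is proved in \S\ref{s:PD}. A \emph{$PD_3$-pair} is an oriented, finitely dominated, $3$-dimensional Poincar\'e pair whose boundary is a closed surface.

\begin{proposition}\label{PD}
Let $(X',S)$ be a $PD_3$-pair and $P$ a compact oriented $3$-manifold with boundary $S\sqcup\partial X$. Form the $PD_3$-pair $(X,\partial X)$ with $X=P\cup_SX'$.
\begin{enumerate}
\item Nontrivial elements of finite order in $\pi_1X'$ remain nontrivial in $\pi_1X$.
\item Let $X$ be connected with torsion-free fundamental group, and let $X'\to X$ be elementary amenable. If $\partial X=\varnothing$, assume that $\pi_1X$ is elementary amenable. Then $X$ is homotopy equivalent rel $\partial X$ to a compact orientable $3$-manifold.
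\end{enumerate}
\end{proposition}

The second places these $3$-manifolds in $M$. Let $F\subseteq F^+\subseteq F^{++}$ be good inclusions of compact orientable $3$-manifolds, with $\pi_1F$ torsion-free. Let $O$ be a $4$-manifold whose boundary, outside a compact set, is a side $\partial F\times[0,\infty)$. Put
\[O^{++}=O\cup\bigl(\overline{F^{++}\setminus F}\times[0,\infty)\bigr).\]

\begin{proposition}\label{band}
Let $e$ be a homeomorphism of $F\times[0,\infty)\times S^1$ onto a closed neighborhood of infinity in $O\times S^1$. Suppose that $e$ is the identity on the side and commutes up to homotopy with the projections to $S^1$. Then $O^{++}$ has a neighborhood of infinity $R$, with frontier a copy of $F^{++}$, such that $\Fr R\to R$ is a homotopy equivalence. Each component of $R$ has one end, whose fundamental group is stable and maps isomorphically to that of the component.
\end{proposition}

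\begin{proof}
Throughout, we work outside a large compact set and disregard finitely many handles.

\step1{Near infinity, there is a proper $h$-cobordism $\mathcal W$ from $F\times[0,\infty)$ to $O$.}

Lift $e$ to a $\Z$-equivariant embedding $\tilde e$ of $F\times[0,\infty)\times\R$ in $O\times\R$. The hypersurface $V=\tilde e(F\times[0,\infty)\times0)$ projects properly to $O$, so it lies below the graph of some continuous function $O\to\R$. Let $\mathcal W$ be the region between $V$ and the graph. By equivariance, $\mathcal W\to O$ is proper.

To deform $\mathcal W$ into $V$, slide along the $\R$-lines of $\tilde e$, and compose with the vertical retraction onto the graph of the points above it. Exchanging the two families of lines gives a deformation into the graph. Both deformations are proper, because the lines cover the circle fibres of the two product structures on $O\times S^1$.

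\step2{A normal form for $\mathcal W$.}

Handle trading uses only general position. It gives a locally finite decomposition of $\mathcal W$ into $2$- and $3$-handles (\cite{Sie70}, \cite[\S7.3]{FrQu90}). The attaching circles have locally finite null-homotopies, so we may put them in disjoint balls missing the integer levels of $F\times[0,\infty)$. Let $L[s,t]$ be the part of the middle level $L$ over $[s,t]$. It has the fundamental group of $F$.

The boundary map $\partial:C_3\to C_2$ and its inverse near infinity are locally finite matrices over $\Z[\pi_1F]$. After reparametrizing $[0,\infty)$, they move supports a bounded distance. Split $C_2$ into its parts below and above a level $k$, and pull this splitting back by $\partial$. The result differs from the obvious splitting of $C_3$ only on the finitely generated free module spanned by the handles near $k$, which it divides into two projective summands.

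Since $\widetilde K_0=0$, adding cancelling pairs on either side of $k$ makes these summands free. Since $\Wh=0$, further pairs and slides near $k$ give them bases consisting of handles. Doing this at a sparse sequence of levels makes $\partial$ block diagonal, with finite invertible blocks. Using $\Wh=0$ on each block, we reach
\[\lambda(A_a,B_b)=\delta_{ab}.\]

The deformations of Step 1 provide locally finite geometric duals for $A$ and for $B$. Each operation in the proof of Lemma \ref{finger}, with $x_a=[B_a]$, can be performed in any $L[s,t]$ that contains the spheres involved. So we obtain locally finite joint duals. Reparametrize again so that each sphere, together with its joint dual, lies over an interval of length at most a constant $c$.

\step3{Whitney moves can be made within bounded distance.}

Let $\check L[s,t]$ be the exterior of $A\cup B$ in $L[s,t]$. A loop in $\check L[s,t]$ that is trivial in $\pi_1F$ is a product of conjugates of meridians, so it dies in $\check L[s-c,t+c]$. The same holds in the middle level $L^+$ of the extension $\mathcal W^+$, with $\pi_1F^+$ in place of $\pi_1F$.

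Consequently, if finitely many Whitney circles lie in $L[s,t]$, the immersed discs and the spheres $g_i$ in the proof of Lemma \ref{whitney} exist in $\check L[s-2c,t+2c]$. The inclusion of this manifold in $\check L^+[s-3c,t+3c]$ is good, because its image on $\pi_1$ is a subquotient of the image of $\pi_1F\to\pi_1F^+$. So Lemma \ref{whitney} applies, and everything it changes lies within $4c$ of $[s,t]$.

\step4{The cross-section.}

Choose large integers $k\ll t\ll l$, and let $J$ be the set of indices $a$ with $A_a\subseteq L[k,l]$. The intersections $A_a\cap B_b$ with exactly one of $a,b$ in $J$ lie near level $k$ or near level $l$. Remove these two groups separately in $L^+$, by Step 3. From now on $B$ denotes the resulting family. Spheres and joint duals now have sizes bounded by a constant independent of $k$ and $l$. In particular, those with index outside $J$ miss level $t$.

Apply Step 3 again, to $L^+\subseteq L^{++}$ with $\Omega=J\times J$. It isotopes the spheres $B_a$, $a\in J$, in the complement of the other $B_b$, until each meets $A_a$ once and meets no other sphere. Surgery on either member of such a pair replaces a punctured $S^2\times S^2$ by a ball. Now $O^{++}$ is obtained from $L^{++}$ by surgery on $B$. Up to a homeomorphism that is the natural identification outside a compact set, it is therefore also obtained by surgery on
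\[\{A_a:a\in J\}\cup\{B_b:b\notin J\}.\]
These spheres miss $F^{++}\times t$. Let $R$ be the part of the surgered manifold beyond that level.

The manifold $R$ is the top of the cobordism on $F^{++}\times[t,\infty)$ formed by the handles with indices beyond $l$. The joint duals of these handles lie beyond $t$ and miss the $A_a$ with $a\in J$. So $R$ has the fundamental group of $F^{++}$. The boundary matrix is the identity, so the cobordism is an $h$-cobordism, and $F^{++}\times t\to R$ is a homotopy equivalence. Near infinity the cobordism is $\mathcal W^{++}$, which gives the assertion about ends.
\end{proof}

\begin{proof}[Proof of Theorem \ref{four}]
Let $M$ satisfy (a) and (b), and let $\{N_i\}$ be a cofinal sequence of orientable stable neighborhoods. We pass to subsequences without comment. Put $S_i=\partial\Fr N_i$ and
\[X_i=\operatorname*{holim}_k\,(\partial_MN_i\cup N_k)\supseteq S_i.\]

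\step1{Each $X_i$ is homotopy equivalent rel $S_i$ to a compact orientable $3$-manifold $F_i$ with torsion-free fundamental groups.}

The manifold $M\times S^1$ is good at infinity and satisfies (a) and (b). It satisfies (c) because the product of a finitely dominated space with $S^1$ has finite homotopy type. By \S\ref{s:five}, each $N_i\times S^1$ has a trimming $Q_i$ that is an $h$-neighborhood.

By Lemma \ref{pi1}(3), every term of the tower $\{(\partial_MN_i\times S^1)\cup Q_k\}_k$ includes in $Q_i$ by a homotopy equivalence. This tower is interleaved with $\{(\partial_MN_i\cup N_k)\times S^1\}_k$. Hence
\[X_i\times S^1\simeq Q_i\simeq\Fr Q_i\quad\text{rel }S_i\times S^1.\]
It follows that $(X_i,S_i)$ is a $PD_3$-pair. The map $P_i\cup X_{i+1}\to X_i$ is a homotopy equivalence, since its product with $S^1$ is one.

We may assume that $Q_{i+1}\to Q_i$, and so $X_{i+1}\to X_i$, is elementary amenable and kills elements of finite order. For $i>1$, Proposition \ref{PD}(1) shows that $\pi_1X_i$ is torsion-free. A component of $X_i$ with empty boundary is also a component of $P_{i-1}\cup X_i\simeq X_{i-1}$, so its group is elementary amenable. Now apply Proposition \ref{PD}(2).

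\step2{$M$ has arbitrarily small $h$-neighborhoods.}

By Step 1, $\Wh(\pi_1Q_i)=0$, so $M\times S^1$ satisfies (d). By the proof of Theorem \ref{five} and Lemma \ref{criterion}, we can choose $Q_i$ with $Q_i^\circ\approx E_i\times[0,\infty)$, where $E_i=\Fr Q_i$. By Lemma \ref{rigid4}, $E_i$ is $s$-cobordant rel boundary to $F_i\times S^1$. Proposition \ref{scob} then gives
\[(P_{i-1}\times S^1)\cup E_i\approx(P_{i-1}\cup F_i)\times S^1,\]
rel boundary and compatibly with the maps to $S^1$ up to homotopy.

Thus Proposition \ref{band} applies to $O=N_{i-1}^\circ$, with
\[F=P_{i-1}\cup F_i,\qquad F^+=P_{i-2}\cup F,\qquad F^{++}=P_{i-3}\cup F^+.\]
Here $O^{++}$ is the extension of $N_{i-1}$ in $N_{i-3}$, with $\partial M$ removed. The closure of $R$ in $M$ is an $h$-neighborhood contained in $N_{i-3}$. Its frontier $F^{++}\simeq X_{i-3}$ has torsion-free groups, and the closed components of that frontier are prime.

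\step3{Conclusion.}

Replace $\{N_i\}$ by a cofinal sequence of these $h$-neighborhoods with good inclusions, and now let $F_i=\Fr N_i$. Each $W_i$ is an $h$-cobordism by Lemma \ref{pi1}. By Lemma \ref{rigid3}, there is a homotopy equivalence $W_i\to F_i\times I$ that is the identity on the base and side and a homeomorphism on the top. By Lemma \ref{rigid4}, $W_i$ is $s$-cobordant rel boundary to $F_i\times I$. Apply Proposition \ref{scob} to the good inclusion $F_i\times I\subseteq(P_{i-1}\cup F_i)\times I$. It shows that $W_i^+$ is a product, and Lemma \ref{criterion} finishes the proof.
\end{proof}

\section{Counterexamples with free fundamental group at infinity}\label{s:counter}

Our input is the Marked Chamber Proposition of \cite[\S2]{Ope26}.

\begin{theorem}[\cite{Ope26}]\label{chamber}
There is a compact connected oriented smooth $4$-manifold $D$, with connected boundary and free fundamental group $G$, having the following properties.
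\begin{enumerate}
\item $D$ has the homotopy type of a wedge of a graph and $2k$ two-spheres, and $\pi_2D$ has a hyperbolic basis of framed immersed spheres with $\mu=0$.
\item Attaching $3$-cells along this basis gives a Poincar\'e pair $(Z,\partial D)$ with $Z\simeq BG$.
\item No compact oriented topological $4$-manifold with boundary $\partial D$ admits a homotopy equivalence to $BG$ that extends $\partial D\to BG$ up to homotopy.
\end{enumerate}
\end{theorem}

Since $\widetilde K_0(\Z G)=\Wh(G)=0$, Conditions (c) and (d) will be automatic for both examples.

\begin{proof}[Proof of Theorem \ref{counter} in dimension 5]
The stable normal bundle of $D$ is trivial on the basis spheres. So $D\to Z$ is a degree one normal map, and its surgery obstruction is zero. Five-dimensional surgery gives a compact manifold $E$ homotopy equivalent to $Z\times S^1$ rel $\partial D\times S^1$. Let $M$ be its infinite cyclic cover. Then $M$ is properly homotopy equivalent to $Z\times\R$ rel $\partial D\times\R$, so it is inward tame, with stable group $G$ at both ends.

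Let $N$ be a connected neighborhood of one end, with connected frontier and with $\partial_MN=\partial D\times[t,\infty)$. The tower $\{\partial_MN\cup N_k\}$ at that end is pro-homotopy equivalent to $Z$. This verifies (b).

If $M$ were completable, it would have arbitrarily small $h$-neighborhoods \cite[\S9]{GuGu20}. By Lemma \ref{pi1}, their extensions in $N$ would be $h$-neighborhoods of the end, including into one another by homotopy equivalences. So each would map to $Z$ by a homotopy equivalence. The frontier of any one of them has boundary $\partial D$, contradicting Theorem \ref{chamber}(3).
\end{proof}

In dimension $4$ we adapt Casson's construction \cite{Cas86} so that it retains the fundamental group.

\begin{proof}[Proof of Theorem \ref{counter} in dimension 4]
Let $R_0\subseteq\inte D$ be a regular neighborhood of a graph whose fundamental group maps isomorphically to $G$. Put $Q=R_0\#k(S^2\times S^2)$, so that $\pi_1\partial Q=\pi_1Q=G$. We construct compact submanifolds $R_0\subseteq R_1\subseteq\cdots$ of $\inte D$ and framed links $\ell_n\subseteq\partial R_n$ such that:
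\begin{enumerate}[(i)]
\item attaching $2$-handles to $R_n$ along $\ell_n$ gives $Q$;
\item $\ell_n$ bounds framed immersed discs $\Delta_n$ in $D\setminus\inte R_n$, which have $\lambda=\mu=0$ and framed geometric duals;
\item $R_{n+1}$ is a regular neighborhood of $R_n\cup\Delta_n$.
\end{enumerate}
The duals ensure that $\pi_1(D\setminus\inte R_n)=G$ for all $n$.

To begin, choose for each hyperbolic pair an intersection point that accounts for its intersection number, and absorb a ball around that point into $R_0$. Let $\ell_0$ consist of the resulting Hopf links and $\Delta_0$ of the remainders of the spheres. Parallel copies of the spheres are algebraic duals, and finger moves make them geometric.

Given $\Delta_n$, pair its double points by Whitney circles $w\subseteq\partial R_{n+1}$ that are null-homotopic in $D$. Attaching $2$-handles along these, with the Whitney framing, gives $Q$ with one extra $1$-handle for each pair. Cancel each $1$-handle by a $2$-handle on a curve $y\subseteq\partial R_{n+1}$ that runs once over it and is closed up in $\partial Q$. As $\pi_1\partial Q=G$, we may take $y$ null-homotopic in $D$. Let $\ell_{n+1}$ consist of all the $w$ and $y$.

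These curves bound immersed discs in $D\setminus\inte R_{n+1}$. Frame each $y$ by its disc. Correct the discs on the $w$ by boundary twisting and tubing into the duals of $\Delta_n$. As in Lemma \ref{whitney}, the Clifford tori at the double points of $\Delta_n$ give framed spheres with $\lambda=\mu=0$.

The intersection matrix of these spheres with the new discs is invertible over $\Z G$. Indeed, $R_{n+1}$ is homotopy equivalent to $Q$ with a $1$-cell for each double point, and this is the boundary matrix of the $2$-cells $\ell_{n+1}$ that cancel those $1$-cells. So combinations of the spheres are algebraic duals. Adding suitable combinations to the discs makes $\lambda$ and $\mu$ vanish, and finger moves make the duals geometric. This completes the induction.

Let $U=\bigcup R_n$. Fix $n$. For $j\geq n$, let $Z_j$ be $R_j\setminus\inte R_n$, thickened by a collar, and let $\widehat Z_j$ be $Z_j$ with $2$-handles attached along $\ell_j$. The discs $\Delta_j$ factor the inclusion $Z_j\to Z_{j+1}$ through $\widehat Z_j$. By construction, the composite
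\[\widehat Z_j\to Z_{j+1}\to\widehat Z_{j+1}\]
is a homotopy equivalence. Hence $U\setminus\inte R_n\simeq\widehat Z_n$. In the same way $U\simeq Q$, and $U\to D$ is a homotopy equivalence.

Read upside down, $\widehat Z_n$ is $\partial Q\times I$ with $2$-handles attached along circles that are null-homotopic in $Q$, and therefore in $\partial Q$. So every $U\setminus\inte R_n$ is connected, has finite homotopy type, and includes in $U$ by a $\pi_1$-isomorphism. Thus $U$ satisfies (a)--(d), with stable group $G$.

Suppose that $U$ is completable. Then it deformation retracts to a compact codimension $0$ submanifold $V$ with $\pi_1\partial V\cong\pi_1V=G$. Hence $\partial V$ is a connected sum of copies of $S^1\times S^2$. Form $D'$ from $D$ by replacing $V$ with a $1$-handlebody $V'$. By van Kampen's theorem $\pi_1D'=G$, compatibly with $\partial D$. By excision,
\[H_*(D',V';\Z G)=H_*(D,V;\Z G)=0.\]
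So $D'\simeq BG$, contradicting Theorem \ref{chamber}(3).
\end{proof}

\section{Proof of Proposition \ref{PD}}\label{s:PD}

We would like to compress $S$ alternately into $P$ and into $X'$. Compressing into $X'$ calls for a Loop Theorem for $PD_3$-pairs. An algebraic version is due to Crisp \cite{Cri07}; see \cite{Hil20,Hil26} for the topological version and its aspherical case. We prove a version at the level of fundamental groups, using Maskit's planarity theorem and Dunwoody's tracks \cite{Dun85}.

Let $Y$ be a finite simplicial complex containing a closed oriented surface $S$. Call $(Y,S)$ \emph{balanced} if, for every local coefficient system on $Y$, the sequence
\[H^1(Y)\longrightarrow H^1(S)\overset{D}{\cong}H_1(S)\longrightarrow H_1(Y)\]
is exact, where $D$ is Poincar\'e duality. This depends only on the map of fundamental groupoids, so $Y$ may always be replaced by its 2-skeleton. The sequence is exact for a $PD_3$-pair. Hence $(X',S)$ has the fundamental groupoid of a balanced pair. For a cover $Y'$ of $Y$, with $S'$ the preimage of $S$, a special case is the exact sequence
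\begin{equation}\label{cover}
H^1_c(Y';\Z)\longrightarrow H_1(S';\Z)\longrightarrow H_1(Y';\Z).
\end{equation}

\begin{lemma}\label{balanced}
Let $V$ be the trace of surgery on a simple closed curve $\gamma\subseteq S$, with other end $S_0$.
\begin{enumerate}
\item If $(Y,S)$ is balanced, so is $(Y\cup_SV,S_0)$.
\item If $(Y_0\cup_{S_0}V,S)$ is balanced, so is $(Y_0,S_0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Up to homotopy, $V$ is $S$ with a $2$-cell and also $S_0$ with a $1$-cell. So any $x\in H^1(S_0)$ extends to some $v\in H^1(V)$, and $Dx$ is homologous in $V$ to $\pm D(v|S)$.

(1) The group $H_1(Y\cup V)$ is $H_1(Y)$ modulo the classes carried by $\gamma$. These classes are exactly the possible changes in $D(v|S)$ as $v$ varies over the extensions of $x$. Thus $Dx$ dies in $Y\cup V$ if and only if $D(v|S)$ dies in $Y$ for some $v$. That happens if and only if some $v$ extends over $Y$, that is, if and only if $x$ extends over $Y\cup V$.

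(2) A local system on one component of $Y_0$ extends over $Y_0\cup V$. The maps $H_1(Y_0)\to H_1(Y_0\cup V)$ and $H^1(V)\to H^1(S)$ are injective. So $Dx$ dies in $Y_0$ if and only if $v|S$ extends over $Y_0\cup V$. This holds if and only if $v$ does, and so if and only if $x$ extends over $Y_0$.
\end{proof}

A \emph{pattern} in a $2$-complex is a subset that misses the vertices, meets each edge in finitely many points, and meets each triangle in disjoint arcs joining distinct edges. It is determined up to isotopy by its number of points on each edge. A \emph{track} is a connected pattern.

\begin{lemma}\label{dehn}
Let $(Y,S)$ be balanced, with $Y$ a $2$-complex, and suppose that some component of $S$ is not $\pi_1$-injective. Then $Y$ contains a two-sided track $\tau$ such that $\pi_1\tau\to\pi_1Y$ is trivial and $\tau\cap S$ is one essential simple closed curve. (We allow $Y$ to be subdivided.)
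\end{lemma}

\begin{proof}
We may assume that $Y$ is connected, with group $G$. Let $\widetilde S$ be the preimage of $S$ in the universal cover $\widetilde Y$. By (\ref{cover}), every class in $H_1(\widetilde S)$ is dual to the restriction of a cocycle on $\widetilde Y$, and such a cocycle is exact. So the intersection form of $\widetilde S$ vanishes, and $\widetilde S$ is planar.

Maskit's theorem \cite{Mas65} says that the subgroup defining a regular planar cover of a closed surface is normally generated by powers of disjoint simple loops. So some essential simple closed curve $\gamma\subseteq S$ has finite order $n$ in $G$. Subdivide so that $\gamma$ is a track in $S$ meeting each triangle in at most one arc.

Lift $\gamma$ to the cover $Y'$ with group $\langle\gamma\rangle$, and let $u$ be its dual cocycle on $S'$. By (\ref{cover}), $nu$ extends to a finitely supported cocycle on $Y'$. This cocycle equals $\delta f$ for an integer-valued function $f$ on the vertices, since $H^1(Y';\Z)=0$. The function $f$ takes constant values $t$ and $t+n$ along the two sides of $\gamma$. The characteristic function of $\{f>t\}$ has a finitely supported coboundary that restricts to $u$. By (\ref{cover}), $\gamma$ dies in $H_1(Y')=\Z/n$. Hence $n=1$ and $Y'=\widetilde Y$.

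For a set $A$ of vertices of $\widetilde Y$, let $\delta A$ be the set of edges with exactly one end in $A$. Call $A$ a \emph{cut} for a lift $\alpha$ of $\gamma$ if $\delta A$ is finite and its edges in $\widetilde S$ are exactly those crossed by $\alpha$. We have just seen that cuts exist. Let $w$ be the least value of $|\delta A|$, and call the cuts that attain it \emph{minimal}.

Let $A$ and $B$ be minimal cuts for distinct lifts $\alpha$ and $\beta$. The edges crossed by $\beta$ form a connected graph with no edge in $\delta A$. After complementing $A$ if necessary, that graph misses $A$. Likewise we may assume that the edges crossed by $\alpha$ miss $B$. Then $A\setminus B$ and $B\setminus A$ are cuts for $\alpha$ and $\beta$. Counting edges with multiplicity,
\[\delta(A\setminus B)+\delta(B\setminus A)\leq\delta A+\delta B.\]
By minimality, equality holds on every edge and the new cuts are minimal.

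Two sets \emph{cross} if they divide the vertices into four nonempty parts. When $A$ and $B$ cross, a third set crosses no more of the pair $A\setminus B$, $B\setminus A$ than of the pair $A$, $B$; this is the usual corner argument \cite{DuKr15}. So replacing a crossing pair in this way reduces the number of crossing pairs in a finite family.

Fix a minimal cut $A$. It follows that, for finite $\Phi\subseteq G$, the edge count $\sum_{g\in\Phi}\delta(gA)$ is also that of a family of minimal cuts no two of which cross. Such a family is realized by disjoint patterns. Hence each component of the pattern with this edge count has at most $w$ points on edges, and meets $\widetilde S$ in at most one lift of $\gamma$.

Now take the pattern in $Y$ whose lift has edge count $\sum_{g\in G}\delta(gA)$. It meets $S$ in $\gamma$. Let $\tau$ be its component containing $\gamma$. On any finite subcomplex, the lifted pattern agrees with the pattern for a large finite $\Phi$. So a component $\tilde\tau$ over $\tau$ is compact and meets $\widetilde S$ in exactly one lift of $\gamma$. That lift has trivial stabilizer, so $\tilde\tau\to\tau$ is a homeomorphism. Finally, $\tilde\tau$ is two-sided because $\widetilde Y$ is simply connected.
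\end{proof}

Cut $Y$ along $\tau$ and cone off the two copies of $\tau$. This gives a pair $(Y_0,S_0)$ such that $Y_0\cup V$ has the fundamental groupoid of $Y$, compatibly with $S$. By Lemma \ref{balanced}(2), $(Y_0,S_0)$ is balanced. We call this operation a \emph{splitting}.

We use two more facts. By Turaev \cite{Tur90} and Crisp \cite{Cri00}, the group of a closed oriented $PD_3$-complex is a free product of orientable $PD_3$-groups and virtually free groups. The group of a $PD_3$-pair embeds in such a group, because the pair is a retract of its double. Also, a finitely generated elementary amenable group of cohomological dimension $2$ is a Baumslag--Solitar group $BS(1,n)$, and an elementary amenable $PD_3$-group is the group of a closed flat, Nil or Sol manifold \cite{Hil02}.

\begin{proof}[Proof of Proposition \ref{PD}(1)]
Replace $X'$ by a balanced pair, and split it until the surface is $\pi_1$-injective. The process stops because each splitting reduces the sum of the squares of the genera. An element of finite order in $\pi_1X'$ is conjugate into the group $G$ of one of the resulting components.

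By \cite{Dun85}, $G$ is the group of a finite graph of groups with finite edge groups and finite or one-ended vertex groups. The one-ended ones lie in $PD_3$-groups, by the Kurosh theorem. They are therefore torsion-free, and so are free factors of $G$. Killing them kills no nontrivial element of finite order. It does kill the groups of the boundary surfaces, which are trivial or one-ended. The quotient map therefore extends to $\pi_1X$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{PD}(2)]
Put $\pi=\pi_1X$. If $\partial X=\varnothing$, then $\pi$ is trivial, $\Z$, or an elementary amenable $PD_3$-group. So $X$ is homotopy equivalent to $S^3$, to $S^1\times S^2$, or to an aspherical manifold \cite{Wall67}. Assume from now on that $\partial X\neq\varnothing$.

\step1{There are a compact oriented $3$-manifold $F$ with boundary $\partial X$ and a map $F\to B\pi$ that extends $\partial X\to B\pi$ and is an isomorphism on $\pi_1$.}

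Replace $X'$ by a balanced pair $(Y,S)$. If $S$ is not $\pi_1$-injective in $P$, use the Loop Theorem to move a $2$-handle from $P$ to $Y$. If it is not $\pi_1$-injective in $Y$, split $Y$ and add the trace $V$ to $P$. Both operations preserve balance, the groupoid of $P\cup Y$, and the elementary amenability of the images of $\pi_1Y$ in $\pi$. As before, the process stops.

Now $S$ is $\pi_1$-injective on both sides. So the group $G$ of each component $Y_v$ injects in $\pi$, and is torsion-free and elementary amenable. Hence $S_v=S\cap Y_v$ consists of spheres and tori. It suffices to find an oriented $3$-manifold bounded by $S_v$ with the same groupoid as $Y_v$.

Suppose that there are only spheres. Then $G$ is a free factor of the group of the double of $X$. It is therefore trivial, $\Z$, or the group of a closed orientable aspherical $3$-manifold. A punctured closed manifold does the job.

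Suppose that there is a torus, with group $T$. Then $G$ lies in a $PD_3$-group. If its index were finite, $G$ would be a flat, Nil or Sol group. Some finite index subgroup $T_0\leq T$ would then have infinite index in its normalizer: in the Sol case $T$ is commensurable with the fibre group, and otherwise $G$ is virtually nilpotent. In the cover of $Y_v$ with group $T_0$, the surface $S'$ would contain infinitely many tori. But the outer terms of (\ref{cover}) would be $H^1(G;\Z[G/T_0])\cong H_2(T_0)=\Z$ and $\Z^2$, which is impossible.

So the index is infinite, and $\operatorname{cd}G=2$ by Strebel's theorem \cite{Str77}. Since $G$ contains $\Z^2$, it is $\Z^2$ or the Klein bottle group. Take a finite regular cover of $Y_v$ whose group $T_0\cong\Z^2$ lies in every torus subgroup, and let $q$ be the number of tori in it. Rationally, (\ref{cover}) reads
\[0\to\mathbb Q^2\to\mathbb Q^{2q}\to\mathbb Q^2\to0,\]
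so $q=2$. The composite of the two maps is cap product with the sum of the classes of the tori in $H_2(T_0)$. As it vanishes, the two tori have opposite orientations.

There are two cases. Either $S_v$ has two tori, each carrying $G=\Z^2$, and we use $T^2\times I$. Or it has one torus, of index $2$, and the deck transformation reverses the orientation of $T_0$. Then $G$ is the Klein bottle group, and we use the orientable $I$-bundle over the Klein bottle. In both cases we remove a ball for each sphere of $S_v$.

\step2{We may arrange that $[F]=[X]$ in $H_3(B\pi,\partial X)$.}

Write $F=F_0\#Y_1\#\cdots\#Y_r$, where the $Y_j$ are now the closed aspherical summands. Then $B\pi=B\pi_1F_0\vee Y_1\vee\cdots\vee Y_r$, and $H_3(\pi)$ is free on the classes $[Y_j]$. Since $[X]$ and $[F]$ have the same boundary,
\[[X]=[F_0]+\sum_jd_j[Y_j]\]
for some integers $d_j$.

Let $\rho:B\pi\to Y_j$ be the retraction and $\mathcal M$ a local system on $Y_j$. The map $\rho^*:H^2(Y_j;\mathcal M)\to H^2(X,\partial X;\mathcal M)$ is injective, since $H^2(B\pi;\mathcal M)$ injects in $H^2(X;\mathcal M)$. In $H_1(X;\mathcal M)=H_1(B\pi;\mathcal M)$ we have
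\[\rho^*u\cap[X]=d_j\,(u\cap[Y_j]).\]
By duality for $X$ and $Y_j$, multiplication by $d_j$ is injective on $H_1(Y_j;\mathcal M)$. For a prime $p$, take $\mathcal M=\mathbb F_p[\pi_1Y_j/C]$ with $C$ infinite cyclic, so that $H_1(Y_j;\mathcal M)=\mathbb F_p$. We conclude that $d_j=\pm1$. Reverse the orientations of the summands with $d_j=-1$.

\step3{$F$ is homotopy equivalent to $X$ rel boundary.}

The pair $(B\pi,X)$ is $2$-connected. So the only obstruction to compressing $F\to B\pi$ into $X$ rel boundary lies in
\[H^3\bigl(F,\partial F;\pi_3(B\pi,X)\bigr)\cong H_3(B\pi,X).\]
It is the image of $[F]$, which vanishes by Step 2. The resulting map $F\to X$ is the identity on the nonempty boundary, so it has degree one, and it is an isomorphism on $\pi_1$. By duality it is an isomorphism on $H_2(\,\cdot\,;\Z\pi)\cong H^1(\,\cdot\,,\partial;\Z\pi)$. The higher homology of both universal covers vanishes, so the map is a homotopy equivalence.
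\end{proof}

\end{document}
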